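\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\modu}{mod}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CA}{\mathcal{C}_A}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[Induction from tilted to cluster-tilted algebras]{Short Proofs for Induction from Tilted to Cluster-Tilted Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a tilted algebra, $E=\Ext^2_C(DC,C)$, and $B=C\ltimes E$ its cluster-tilted algebra. Schiffler and Serhiyenko proved that $DE$ and $DE\otimes_C B$ are partial tilting and $\tau$-rigid, together with the dual statement. We give a short proof based on two facts: the functor $\Ext^2_C(DC,-)$ is right exact, and each indecomposable $C$-module has projective or injective dimension at most one. The proof applies to all quasi-tilted algebras. The first fact also yields their formulas for induced and coinduced modules in terms of the cluster category.
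\end{abstract}

\maketitle

\section{Introduction}

Cluster-tilted algebras go back to Buan, Marsh and Reiten \cite{BMR} and, in type $\mathbb{A}$, to Caldero, Chapoton and Schiffler \cite{CCS}. They give a module-theoretic model for cluster algebras \cite{FZ}, and they are also close relatives of tilted algebras. Indeed, by \cite{ABS} they are exactly the trivial extensions
\[
B=C\ltimes E,\qquad E=\Ext^2_C(DC,C),
\]
with $C$ tilted. Here $D$ is the duality with respect to the ground field.

Since $C$ is a subalgebra of $B$, one can pass from $C$-modules to $B$-modules by \emph{induction} $-\otimes_C B$ or by \emph{coinduction} $D(B\otimes_C D-)$. For general split extensions these functors were investigated in \cite{AM,AZ}. Schiffler and Serhiyenko \cite{SS} applied them to cluster-tilted algebras, and further applications appear in \cite{ASSe,SS2,Z1,Z2}.

\smallskip

The purpose of this paper is to simplify the proofs of the two main results of \cite{SS}. The first is \cite[Theorem 1.1]{SS}. It is stated there for tilted algebras, and we obtain it for the larger class of quasi-tilted algebras (Definition \ref{def qt}).

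\begin{thm}\label{thm 1}
Let $C$ be a quasi-tilted algebra, for instance a tilted algebra, and let $B=C\ltimes E$.
\begin{itemize}
\item[\rm (a)] The $C$-module $DE$ is partial tilting and $\tau_C$-rigid. The $B$-module $DE\otimes_C B$ is partial tilting and $\tau_B$-rigid.
\item[\rm (b)] The $C$-module $E$ is partial cotilting and $\tau_C$-corigid. The $B$-module $D(B\otimes_C DE)$ is partial cotilting and $\tau_B$-corigid.
\end{itemize}
\end{thm}

In (a), $DE$ is the right module $D({}_CE)$; in (b), it is the left module $D(E_C)$. The algebras $C\ltimes E$ with $C$ quasi-tilted are studied in \cite{ASSe}, and they need not be cluster-tilted. We have not found Theorem \ref{thm 1} in this generality in the literature.

The proof in \cite{SS} expresses $M\otimes_CE$ and its dual counterpart through syzygies and Auslander--Reiten translates, and finds the homological dimensions of their summands. It then places these modules and their translates in the torsion pair given by a tilting module. The passage to $B$ uses two results of Assem and Marmaridis \cite{AM}, namely a tilting criterion and a formula for $\tau_B(M\otimes_CB)$. Zito \cite[Proposition 3.3]{Z2} later gave a general condition for $M\otimes_CB$ to be $\tau_B$-rigid, with the same tools.

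Our proof needs none of this and computes no Auslander--Reiten translate. It consists of two observations.
\begin{itemize}
\item[-] The long exact sequence of $\Ext_C(DC,-)$ shows that $\Ext^1_C(DC,M)=0$ implies $\Ext^1_C(M,DE)=0$. Applying this first to $DC$ and then to $DE$ shows that $DE$ has no self-extensions.
\item[-] In an extension of $DE$ by $DE\otimes_CE$, write the middle term as $X\oplus Y$ with $\id X\le1$ and $\pd Y\le1$. Then $X$ is forced to be the given submodule. So the extension splits, and $DE\cong Y$ has projective dimension at most one.
\end{itemize}
It then remains only to tensor a projective resolution of $DE$ with $B$.

\smallskip

The second result is \cite[Theorem 1.2]{SS}, which involves the cluster category $\CA$ of a hereditary algebra $A$.

\begin{thm}\label{thm 2}
Let $T$ be a tilting module over a hereditary algebra $A$, let $C=\End_AT$ and $B=C\ltimes E$, and let $M$ be an $A$-module. There are isomorphisms of $B$-modules
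\begin{itemize}
\item[\rm (a)] $\Hom_A(T,M)\otimes_CB\cong\Hom_{\CA}(T,M)$, if $\Ext^1_A(T,M)=0$;
\item[\rm (b)] $D(B\otimes_CD\Ext^1_A(T,M))\cong\Ext^1_{\CA}(T,M)$, if $\Hom_A(T,M)=0$.
\end{itemize}
\end{thm}

In \cite{SS}, each formula is obtained by lifting a minimal resolution to a triangle in $\CA$ and comparing two presentations. We show that (a) is a restatement of the isomorphism $N\otimes_CE\cong\Ext^2_C(DC,N)$, and that (b) is (a) for the opposite algebra. The further results of \cite{SS}, on which $B$-modules are induced or coinduced, are not treated here.

\smallskip

Several of our ingredients have precedents. The isomorphism just mentioned occurs in the proof of \cite[Proposition 4.1]{SS}, where it comes from the Auslander--Reiten formula; we obtain it by the classical argument of Eilenberg and Watts \cite{Ei,W}. Parts (a) and (b) of Lemma \ref{lem vanish} are known from \cite[Proposition 4.2]{SS} and \cite[Lemma 3.1]{Z1}. Proving $\Ext^1_C(DC,DE)=0$ on the way to $\Ext^1_C(DE,DE)=0$ is the order followed in \cite[Section 4]{SS}. Lemma \ref{lem induce} is the usual change of rings argument for tilting modules, compare \cite{Mi,AM}. Finally, the proof of Theorem \ref{thm 2}(a) extends the computation of $\End_{\CA}T$ in \cite{ABS}. All the lemmas are proved in full below.

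Section \ref{sect 2} fixes the notation and lists the standard facts that we quote. Section \ref{sect 3} contains the change of rings lemma. Theorem \ref{thm 1} is proved in section \ref{sect 4}, and Theorem \ref{thm 2} in section \ref{sect 5}.

\section{Notation and Standard Facts}\label{sect 2}

We work with finite dimensional algebras over an algebraically closed field $k$, and put $D=\Hom_k(-,k)$. Modules are finitely generated, and are right modules unless we say otherwise. For an algebra $\Lambda$, they form the category $\modu\Lambda$, and left $\Lambda$-modules are identified with $\Lambda^{\op}$-modules. The symbols $\pd$, $\id$ and $\tau$ stand for projective dimension, injective dimension and Auslander--Reiten translation. For a right module $M$ and a left module $L$, the tensor-hom adjunction gives
\begin{equation}\label{eq adj}
\Hom_\Lambda(M,DL)\cong D(M\otimes_\Lambda L),\qquad
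\Ext^1_\Lambda(M,DL)\cong D\Tor_1^\Lambda(M,L).
\end{equation}

\subsection{Tilted and quasi-tilted algebras}
A $\Lambda$-module $M$ with $\Ext^1_\Lambda(M,M)=0$ is \emph{partial tilting} if $\pd M\le1$, and \emph{partial cotilting} if $\id M\le 1$. The duality $D$ exchanges these two notions. A module $M$ is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0$, and \emph{$\tau$-corigid} if $\Hom_\Lambda(\tau^{-1}M,M)=0$.

By the Auslander--Reiten formulas \cite[Corollary IV.2.14]{ASS}, the space $D\Ext^1_\Lambda(M,M)$ is isomorphic to $\Hom_\Lambda(M,\tau M)$ when $\pd M\le1$, and to $\Hom_\Lambda(\tau^{-1}M,M)$ when $\id M\le1$. This gives the following.

\begin{prop}\label{prop AR}
Partial tilting modules are $\tau$-rigid, and partial cotilting modules are $\tau$-corigid.
\end{prop}

A partial tilting module is \emph{tilting} if it has as many nonisomorphic indecomposable summands as there are simple modules. A \emph{tilted algebra} is an algebra $\End_AT$ with $A$ hereditary and $T$ a tilting $A$-module. For quasi-tilted algebras we take the homological characterization of \cite{HRS} as the definition.

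\begin{defn}\label{def qt}
An algebra $C$ is \emph{quasi-tilted} if its global dimension is at most two and every $C$-module can be written as $X\oplus Y$ with $\id X\le1$ and $\pd Y\le1$.
\end{defn}

Applying $D$ shows that if $C$ is quasi-tilted then so is $C^{\op}$. The following textbook fact is all that Theorem \ref{thm 1} requires of tilted algebras.

\begin{prop}[{\cite[Lemma VIII.3.2]{ASS}}]\label{prop qt}
Tilted algebras are quasi-tilted.
\end{prop}

\subsection{Relation extensions}\label{sect rel}
Let $C$ have global dimension at most two and put $E=\Ext^2_C(DC,C)$. The left actions of $C$ on $C$ and on $DC$ give $E$ a left and a right $C$-action, respectively. The \emph{relation extension} $B=C\ltimes E$ is the $C$-$C$-bimodule $C\oplus E$ with product $(c,e)(c',e')=(cc',ce'+ec')$.

This construction is left-right symmetric. Indeed, $\Ext^2_C(M,N)\cong\Ext^2_{C^{\op}}(DN,DM)$ naturally in $M$ and $N$. Taking $M=DC$ and $N=C$, we see that the bimodule attached to $C^{\op}$ is $E$ with its two sides exchanged. Thus the relation extension of $C^{\op}$ is $B^{\op}$.

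\subsection{Cluster categories}\label{sect cc}
This subsection is needed only for Theorem \ref{thm 2}. Let $A$ be hereditary, let $\DD=\DD^b(\modu A)$, and let $F=\tau^{-1}[1]$, where $\tau$ is the translation of $\DD$. The \emph{cluster category} $\CA$ of \cite{BMRRT} has the same objects as $\DD$, and graded morphism spaces
\[
\Hom_{\CA}(X,Y)=\bigoplus_{i\in\mathbb{Z}}\Hom_{\DD}(F^{-i}X,Y).
\]
Let $T$ be a tilting $A$-module and $C=\End_AT$. We quote four facts.
\begin{itemize}
\item[(C1)] If $X$ and $Y$ are $A$-modules, then $\Hom_{\CA}(X,Y)$ is concentrated in degrees $0$ and $1$ \cite[Section 1]{BMRRT}.
\item[(C2)] In both $\DD$ and $\CA$ there is a Serre duality $D\Ext^1(X,Y)\cong\Hom(\tau^{-1}Y,X)$, natural in $X$ and $Y$ \cite{H}, \cite[Section 1]{BMRRT}.
\item[(C3)] The functor $\Phi=\mathbf{R}\!\Hom_A(T,-)\colon\DD\to\DD^b(\modu C)$ is a triangle equivalence \cite{H}. It sends $T$ to $C$, and it sends a module $M$ with $\Ext^1_A(T,M)=0$ to $\Hom_A(T,M)$. It commutes with the Serre functor $\tau[1]$, which takes $C$ to $DC$. Hence $\Phi(F^{-1}T)\cong DC[-2]$.
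\item[(C4)] The algebra $\End_{\CA}T$ is isomorphic to $C\ltimes E$, with $C$ as its part of degree $0$ and $E$ as its part of degree $1$ \cite{ABS}.
\end{itemize}

\section{Induction of Partial Tilting Modules}\label{sect 3}

From now on $C$ has global dimension at most two, $E=\Ext^2_C(DC,C)$ and $B=C\ltimes E$. All tensor products are taken over $C$.

\begin{lem}\label{lem induce}
Let $M$ be a partial tilting $C$-module such that $\Tor_1^C(M,E)=0$ and $\Ext^1_C(M,M\otimes E)=0$. Then $M\otimes B$ is a partial tilting $B$-module.
\end{lem}

\begin{proof}
Take a projective resolution $0\to P_1\to P_0\to M\to0$. Since $B=C\oplus E$ as a bimodule, we have $\Tor_1^C(M,B)=0$. Therefore
\[
0\to P_1\otimes B\to P_0\otimes B\to M\otimes B\to0
\]
is a projective resolution over $B$, and $\pd_B(M\otimes B)\le1$. Computing $\Ext^1_B$ from this resolution, with the adjunction $\Hom_B(P_i\otimes B,-)\cong\Hom_C(P_i,-)$, we get
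\[
\Ext^1_B(M\otimes B,M\otimes B)\cong\Ext^1_C(M,M\otimes B)
\cong\Ext^1_C(M,M)\oplus\Ext^1_C(M,M\otimes E)=0.\qedhere
\]
\end{proof}

\section{The Modules Induced and Coinduced from the Relation Bimodule}\label{sect 4}

We first treat arbitrary algebras of global dimension at most two. The quasi-tilted hypothesis enters only in the proof of the theorem at the end of the section.

\begin{lem}\label{lem watts}
For every $C$-module $M$, composition defines a natural isomorphism
\[
\theta_M\colon\ M\otimes E=\Hom_C(C,M)\otimes\Ext^2_C(DC,C)\longrightarrow\Ext^2_C(DC,M).
\]
\end{lem}

\begin{proof}
The map $\theta_M$ is natural in $M$ and bijective for $M=C$. Both sides are right exact in $M$, because $\Ext^3_C$ vanishes. Now apply the Five Lemma to a free presentation of $M$.
\end{proof}

\begin{lem}\label{lem vanish}
Let $M$ be a $C$-module.
\begin{itemize}
\item[\rm (a)] If $\id M\le1$, then $\Hom_C(M,DE)=0$.
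\item[\rm (b)] If $\pd M\le1$, then $\Hom_C(E,M)=0$.
\item[\rm (c)] If $\Ext^1_C(DC,M)=0$, then $\Tor_1^C(M,E)=0$ and $\Ext^1_C(M,DE)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a). By \eqref{eq adj} and Lemma \ref{lem watts}, $\Hom_C(M,DE)\cong D\Ext^2_C(DC,M)=0$.

Part (b). We have $\id DM\le1$ and $\Hom_C(E,M)\cong\Hom_{C^{\op}}(DM,DE)$, so this is (a) for $C^{\op}$.

Part (c). Take an exact sequence $0\to K\to P\to M\to0$ with $P$ projective. By the hypothesis and the long exact sequence, $\Ext^2_C(DC,K)\to\Ext^2_C(DC,P)$ is injective. By Lemma \ref{lem watts} this is the map $K\otimes E\to P\otimes E$, whose kernel is $\Tor_1^C(M,E)$. The second assertion now follows from \eqref{eq adj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
Part (a). Since $DC$ is injective, Lemma \ref{lem vanish}(c) applies to $M=DC$ and gives $\Ext^1_C(DC,DE)=0$. So it applies again to $M=DE$, and gives
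\begin{equation}\label{eq 1}
\Tor_1^C(DE,E)=0\qquad\text{and}\qquad\Ext^1_C(DE,DE)=0.
\end{equation}

Next put $N=DE\otimes E$. As $DE$ is a quotient of some $C^n$, the module $N$ is a quotient of $E^n$. Consider any extension
\[
0\to N\to Z\to DE\to0,
\]
viewing $N$ as a submodule of $Z$, and write $Z=X\oplus Y$ with $\id X\le1$ and $\pd Y\le1$. Lemma \ref{lem vanish}(b) gives $\Hom_C(N,Y)=0$, so $N\subseteq X$. Lemma \ref{lem vanish}(a) gives $\Hom_C(X,DE)=0$, so $X\subseteq N$. Hence $N=X$, the extension splits, and $DE\cong Y$. This shows that
\begin{equation}\label{eq 2}
\Ext^1_C(DE,DE\otimes E)=0\qquad\text{and}\qquad\pd_C DE\le1.
\end{equation}

By \eqref{eq 1} and \eqref{eq 2}, the module $DE$ is partial tilting and satisfies the hypotheses of Lemma \ref{lem induce}. Thus $DE\otimes B$ is partial tilting as well. Both modules are $\tau$-rigid by Proposition \ref{prop AR}.

Part (b). The algebra $C^{\op}$ is quasi-tilted and has relation extension $B^{\op}$, by section \ref{sect rel}. So by (a), the left $C$-module $DE$ and the left $B$-module $B\otimes DE$ are partial tilting. Their duals $E$ and $D(B\otimes DE)$ are therefore partial cotilting, and they are $\tau$-corigid by Proposition \ref{prop AR}.
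\end{proof}

Global dimension two alone is not enough for the theorem, as an algebra considered in \cite[Section 4]{SS} shows.

\begin{exmp}
Let $C$ be given by the quiver
\[
1\xrightarrow{\ \alpha\ }2\xrightarrow{\ \beta\ }3\xrightarrow{\ \gamma\ }4\xrightarrow{\ \delta\ }5
\qquad\text{with}\qquad\alpha\beta=\gamma\delta=0,
\]
and write $S(i)$ and $I(i)$ for the simple and the indecomposable injective module at $i$. This algebra has global dimension two, and $E\cong S(1)\oplus S(3)$, as computed in \cite{SS}. The minimal injective resolution $0\to S(3)\to I(3)\to I(2)\to I(1)\to0$ shows that $E$ is not partial cotilting.
\end{exmp}

\section{Comparison with the Cluster Category}\label{sect 5}

Let $A$, $T$ and $C=\End_AT$ be as in section \ref{sect cc}, and identify $B$ with $\End_{\CA}T$ by (C4).

\begin{proof}[Proof of Theorem \ref{thm 2}]
Part (a). Put $N=\Hom_A(T,M)$. Composition in $\CA$ defines a morphism of graded $B$-modules
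\[
\mu\colon N\otimes B\longrightarrow\Hom_{\CA}(T,M),\qquad f\otimes b\mapsto f\circ b.
\]
By (C1), both sides are concentrated in degrees $0$ and $1$. In degree $0$, the map $\mu$ is the canonical isomorphism $N\otimes C\to N$. In degree $1$, it is the composition map
\[
\Hom_{\DD}(T,M)\otimes\Hom_{\DD}(F^{-1}T,T)\longrightarrow\Hom_{\DD}(F^{-1}T,M).
\]
The equivalence $\Phi$ of (C3) sends $T$, $M$ and $F^{-1}T$ to $C$, $N$ and $DC[-2]$. It therefore turns this map into $\theta_N$, which is bijective by Lemma \ref{lem watts}. So $\mu$ is an isomorphism.

Part (b). A tilting module has a nonzero morphism to every nonzero injective module, so $M$ has no nonzero injective summand. Hence the object $X=\tau^{-1}M$ of $\DD$ is an $A$-module. By (C2),
\[
D\Ext^1_A(X,T)\cong\Hom_{\DD}(\tau^{-1}T,\tau^{-1}M)\cong\Hom_A(T,M)=0.
\]
Thus (a) applies to the tilting $A^{\op}$-module $DT$ and the $A^{\op}$-module $DX$. Since $DF\cong F^{-1}D$, the functor $D$ induces a degree-preserving duality between $\CA$ and $\mathcal{C}_{A^{\op}}$. Under this duality, (a) becomes an isomorphism of left $B$-modules
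\[
B\otimes\Hom_A(X,T)\cong\Hom_{\CA}(X,T).
\]
Finally, (C2) and its naturality in $T$ give $\Hom_A(X,T)\cong D\Ext^1_A(T,M)$ as left $C$-modules and $\Hom_{\CA}(X,T)\cong D\Ext^1_{\CA}(T,M)$ as left $B$-modules. Substituting these and applying $D$ proves (b).
\end{proof}

\end{document}
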